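\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\overline z}}

\begin{document}
\title[A short proof of uniqueness in two dimensions]
{A short proof that Cauchy data determine an $L^p$ potential
in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Imanuvilov and Yamamoto that the
Cauchy data of a planar Schr\"odinger equation determine a potential in
$L^p$, $p>2$. The proof uses only basic inequalities of Fourier analysis,
and it applies without change to every $p>1$.
\end{abstract}

\maketitle

Throughout, $\Omega$ is a bounded domain in $\R^2$ whose boundary is smooth
and may have several components, $\nu$ is the outward unit normal, and
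functions are complex-valued. To a potential $q\in L^p(\Omega)$, $p>1$, we
attach the Schr\"odinger equation
\begin{equation}\label{eq}
(\Delta+q)u=0\quad\mbox{in }\Omega
\end{equation}
and its set of full Cauchy data
$$
\mathcal C_q=\bigl\{(u,\partial_\nu u)|_{\partial\Omega}\,:\,
u\in H^1(\Omega)\mbox{ solves \eqref{eq}}\bigr\}.
$$
The normal derivative has its usual weak meaning,
\begin{equation}\label{normal}
\langle\partial_\nu u,\phi\rangle
=\int_\Omega(\nabla u\cdot\nabla\phi-qu\phi)\,dx,\qquad\phi\in H^1(\Omega).
\end{equation}
The integral converges since $H^1(\Omega)\subset L^r(\Omega)$ for all finite
$r$, and by \eqref{eq} it depends on $\phi$ only through its trace.

The question whether $\mathcal C_q$ determines $q$ goes back to Calder\'on
\cite{C}. In the plane, Bukhgeim \cite{Bu} answered it by introducing
solutions with a quadratic phase; his argument needs one derivative of $q$,
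see Bl{\aa}sten \cite{B}. Imanuvilov and Yamamoto \cite{IY} proved uniqueness
in $L^p$ for $p>2$, and Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY}
simplified their proof. For the Dirichlet-to-Neumann map, that is, when zero
is not a Dirichlet eigenvalue, the range was extended to $p>4/3$ by
Bl{\aa}sten, Tzou and Wang \cite{BTW}, and recently to $p>1$ by C\^arstea and
Wang \cite{CW} and, independently, by Feizmohammadi \cite{F}.

Among related results, we mention those of Nachman \cite{N} and of Astala and
P\"aiv\"arinta \cite{AP} on planar conductivities, that of Imanuvilov,
Uhlmann and Yamamoto \cite{IUY} on partial data, and that of Sylvester and
Uhlmann \cite{SU2} in dimensions three and higher.

We prove the following theorem, whose case $p>2$ is the main result of
\cite{IY}.

\begin{theorem}\label{main}
Suppose that $1<p\le\infty$ and that $q_1,q_2\in L^p(\Omega)$ satisfy
$\mathcal C_{q_1}=\mathcal C_{q_2}$. Then $q_1=q_2$.
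\end{theorem}

Our contribution is the proof. The arguments of \cite{IY,BIY,BTW,CW} recover
$q_1-q_2$ by stationary phase from a term of size $1/\tau$, where $\tau$ is
the large parameter, so they must control every other term to that accuracy.
This takes decay rates for oscillatory Cauchy integrals, obtained by cutting
off near the critical point, and a separate analysis of the first terms of a
Neumann series. The argument of \cite{F} combines Nachman's
$\overline\partial$-equation in the frequency with a Carleman estimate. None
of these steps occurs below. We use the quadratic phase for one purpose: the
factor $e^{i\tau x_1x_2}$ makes the Fourier transform of a potential small in
$L^m$ for large $m$. No rate is needed. The whole error is then bounded by a
small multiple of the main term, and is absorbed.

Several ingredients are borrowed. The solutions are those of Bukhgeim
\cite{Bu}, in the form used by Astala, Faraco and Rogers \cite{AFR}, who also
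estimate them in Sobolev spaces through the Fourier transform. Norms with
respect to the critical point of the phase are taken in \cite{IY,BIY}, and
the idea of averaging a negative norm of the potential over a frequency
parameter is due to Haberman and Tataru \cite{HT}. Absorption of an error
that is linear in $q_1-q_2$ is familiar from the perturbative uniqueness
theorems of Sylvester and Uhlmann \cite{SU1} and Sun \cite{S}. The new point
is that, in the norms used here, Bukhgeim's phase makes every pair of
potentials perturbative.

\medskip
{\bf Notations.} We write $z=x_1+ix_2$,
$\dz=\frac12(\partial_{x_1}-i\partial_{x_2})$ and
$\dzb=\frac12(\partial_{x_1}+i\partial_{x_2})$, so that $\Delta=4\dz\dzb$.
Elements of $L^r(\Omega)$ are extended by zero, $1_\Omega$ is the indicator
function of $\Omega$, and $r'$ is the exponent conjugate to $r$. Spaces and
integrals with no domain shown are over $\R^2$. We put
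$$
\widehat v(\xi)=\int e^{-i\xi\cdot x}v(x)\,dx,\qquad
\|v\|_{H^s}^2=\int(1+|\xi|^2)^s|\widehat v(\xi)|^2\,d\xi,
$$
and, for $m\ge2$ and $k\in\R^2$,
$$
[v]_m=\|\widehat v\|_{L^m},\qquad N_v(k)=\|e^{-ik\cdot x}v\|_{H^{-1}}.
$$
Translation invariance and the Hausdorff--Young inequality give
\begin{equation}\label{HY}
[e^{-ik\cdot x}v]_m=[v]_m\le C\|v\|_{L^{m'}}.
\end{equation}
We fix an open disc $B$ containing both $\overline\Omega$ and
$\overline\Omega-\overline\Omega$, and a real function $\chi\in C_0^\infty$
equal to $1$ on $B$. Constants $C$ depend only on $\chi$ and $m$.

\medskip
We shall invert $\dzb$ and $\dz$ by the truncated Cauchy transforms
$$
\dzb^{-1}v=\frac{\chi}{\pi z}*v,\qquad
\dz^{-1}v=\frac{\chi}{\pi\overline z}*v.
$$
Their standard properties are as follows.

\begin{proposition}\label{cauchy}
The operators $\dzb^{-1}$ and $\dz^{-1}$ are bounded from $H^{-1}$ to $L^2$
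and from $L^2$ to $H^1$. If $v\in L^1(\Omega)$, then
$\dzb\dzb^{-1}v=\dz\dz^{-1}v=v$ in $\Omega$.
\end{proposition}

{\bf Proof.} The kernel $E=\chi/(\pi z)$ is integrable. Since $1/(\pi z)$ is
a fundamental solution of $\dzb$, we have $\dzb E=\delta+\rho$, where
$\rho=(\dzb\chi)/(\pi z)\in C_0^\infty$ vanishes on $B$. Thus $\widehat E$
and $\frac i2(\xi_1+i\xi_2)\widehat E=1+\widehat\rho$ are bounded, which
gives the mapping properties. Moreover $\dzb\dzb^{-1}v=v+\rho*v$, and
$\rho*v=0$ in $\Omega$ because $\Omega-\Omega\subset B$. Complex conjugation
gives the statements for $\dz^{-1}$. $\blacksquare$

\medskip
For $\tau>0$ and $k\in\R^2$, define a holomorphic phase $\Phi$ and a real
phase $\psi$ by
$$
\Phi=\frac\tau4z^2-\frac i2(k_1-ik_2)z,\qquad\psi=\tau x_1x_2-k\cdot x,
$$
so that $\Phi-\overline\Phi=i\psi$. With the operators
\begin{align*}
S_1f&=-\tfrac14\,\dzb^{-1}\bigl(1_\Omega e^{-i\psi}\,
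\dz^{-1}(e^{i\psi}q_1f)\bigr),\\
S_2f&=-\tfrac14\,\dz^{-1}\bigl(1_\Omega e^{-i\psi}\,
\dzb^{-1}(e^{i\psi}q_2f)\bigr),
\end{align*}
our solutions will be
\begin{equation}\label{series}
u_1=e^{\Phi}f_1,\qquad u_2=e^{-\overline\Phi}f_2,\qquad
f_j=\sum_{n=0}^\infty S_j^n\chi.
\end{equation}
The next two propositions give both the convergence of these series and the
estimate of the error. The first shows what the norm $[v]_m$ controls.

\begin{proposition}\label{key}
Let $2<m<\infty$ and $v\in L^{m'}(\Omega)$.

{\bf A)} We have $\|N_v\|_{L^{2m}}\le C[v]_m$.

{\bf B)} For all $f,g\in H^1$,
$$
\Bigl|\int vfg\,dx\Bigr|\le C[v]_m\|f\|_{H^1}\|g\|_{H^1}.
$$
Hence, by duality, $\|vf\|_{H^{-1}}\le C[v]_m\|f\|_{H^1}$.
\end{proposition}

{\bf Proof.} The function $K(\xi)=(1+|\xi|^2)^{-1}$ belongs to
$L^{m'}(\R^2)$ because $m'>1$, and
$$
N_v(k)^2=\int K(\xi)|\widehat v(\xi+k)|^2\,d\xi=(K*|\widehat v|^2)(k).
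$$
Since $\frac1{m'}+\frac2m=1+\frac1m$, Young's convolution inequality gives
$\|N_v^2\|_{L^m}\le\|K\|_{L^{m'}}[v]_m^2$. This is A).

In B) we may take $f$ and $g$ in the Schwartz class, by density and the
embedding $H^1\subset L^{2m}$. Fourier inversion and the Cauchy--Schwarz
inequality, first in $\xi$ and then in $k$, give
\begin{align*}
(2\pi)^4\Bigl|\int vfg\,dx\Bigr|
&=\Bigl|\iint\widehat v(\xi+k)\widehat f(-k)\widehat g(-\xi)\,d\xi\,dk\Bigr|\\
&\le\|g\|_{H^1}\int N_v(k)|\widehat f(-k)|\,dk\\
&\le\|g\|_{H^1}\|f\|_{H^1}\Bigl(\int KN_v^2\,dk\Bigr)^{1/2}.
\end{align*}
By H\"older's inequality and A), the last integral is at most
$\|K\|_{L^{m'}}\|N_v^2\|_{L^m}\le C[v]_m^2$. $\blacksquare$

\medskip
The second is a form of the usual dispersive decay. It says that the
quadratic phase makes this norm small.

\begin{proposition}\label{decay}
Let $2<m<\infty$ and $v\in L^{m'}(\Omega)$. Then
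$[e^{i\tau x_1x_2}v]_m\to0$ as $\tau\to+\infty$.
\end{proposition}

{\bf Proof.} Put $v_\tau=e^{i\tau x_1x_2}v$. By \eqref{HY} we have
$[v_\tau]_m\le C\|v\|_{L^{m'}}$ for all $\tau$, so by density we may assume
that $v\in C_0^\infty(\Omega)$. Integrating by parts twice in $x_1$, we find
$$
|\widehat{v_\tau}(\xi)|
\le\int\frac{|v-\partial_{x_1}^2v|}{1+(\tau x_2-\xi_1)^2}\,dx
\le\frac\pi\tau\,\sup_{x_2}\int_{\R}|v-\partial_{x_1}^2v|\,dx_1.
$$
Thus $[v_\tau]_\infty\to0$. By Plancherel's theorem $[v_\tau]_2$ does not
depend on $\tau$, and so
$[v_\tau]_m^m\le[v_\tau]_\infty^{m-2}[v_\tau]_2^2\to0$. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{main}.} Fix $m\in(2,\infty)$ with $m'\le p$; for
$p>2$ one can take $m=3$. Put
$$
h_j=e^{i\tau x_1x_2}q_j,\qquad h=h_1-h_2,\qquad
\varepsilon(\tau)=[h_1]_m+[h_2]_m.
$$
Then $e^{i\psi}q_j=e^{-ik\cdot x}h_j$, and $\varepsilon(\tau)\to0$ as
$\tau\to+\infty$ by Proposition \ref{decay}.

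We begin with the convergence of \eqref{series}. Multiplication by
$1_\Omega e^{-i\psi}$ does not increase the $L^2$ norm. Therefore
Proposition \ref{cauchy}, Proposition \ref{key} B) and \eqref{HY} give
\begin{equation}\label{S}
\|S_jf\|_{H^1}\le C\|e^{-ik\cdot x}h_jf\|_{H^{-1}}
\le C\varepsilon(\tau)\|f\|_{H^1},
\end{equation}
with constants independent of $\tau$ and $k$. From now on $\tau$ is so large
that $S_1$ and $S_2$ have norm at most $\frac12$ on $H^1$ for every
$k\in\R^2$. The series then converge in $H^1$, and $f_j=\chi+S_jf_j$. Using
the first inequality in \eqref{S} and $h_j\chi=h_j$, we also obtain
\begin{equation}\label{rem}
\|f_j\|_{H^1}\le2\|\chi\|_{H^1},\qquad
\|f_j-\chi\|_{H^1}\le2\|S_j\chi\|_{H^1}\le CN_{h_j}(k).
\end{equation}

Next we check the equation. Since $\chi=1$ in $\Omega$, the identity
$f_j=\chi+S_jf_j$ and Proposition \ref{cauchy} show that, in $\Omega$,
$$
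4\dzb u_1=-e^{\overline\Phi}\,\dz^{-1}(e^{-\overline\Phi}q_1u_1),\qquad
4\dz u_2=-e^{-\Phi}\,\dzb^{-1}(e^{\Phi}q_2u_2).
$$
Apply $\dz$ to the first formula and $\dzb$ to the second. As
$\dz\overline\Phi=\dzb\Phi=0$, we see that $u_j\in H^1(\Omega)$ solves
$(\Delta+q_j)u_j=0$ in $\Omega$.

By hypothesis, the equation with potential $q_2$ has a solution
$w\in H^1(\Omega)$ with the same Cauchy data as $u_1$. Since $w$ and $u_2$
solve the same equation, the symmetry of \eqref{normal} yields
$$
\langle\partial_\nu u_1,u_2\rangle=\langle\partial_\nu w,u_2\rangle
=\langle\partial_\nu u_2,w\rangle=\langle\partial_\nu u_2,u_1\rangle.
$$
Writing out the two outer terms by \eqref{normal}, we get Alessandrini's
identity \cite{A}:
$$
0=\int_\Omega(q_1-q_2)u_1u_2\,dx=\int e^{-ik\cdot x}hf_1f_2\,dx.
$$
In $\Omega$ we have $f_1f_2=1+(f_1-\chi)f_2+(f_2-\chi)\chi$, and hence
$$
\widehat h(k)=-\int e^{-ik\cdot x}h\,(f_1-\chi)f_2\,dx
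-\int e^{-ik\cdot x}h\,(f_2-\chi)\chi\,dx.
$$

Since $h\in L^{m'}(\Omega)\subset L^{(2m)'}(\Omega)$, the norm $[h]_{2m}$ is
finite by \eqref{HY}, and Proposition \ref{key} B) applies to
$v=e^{-ik\cdot x}h$ with $2m$ in place of $m$. Together with \eqref{rem}, it
gives
$$
|\widehat h(k)|\le C[h]_{2m}\bigl(N_{h_1}(k)+N_{h_2}(k)\bigr)
\quad\mbox{for every }k\in\R^2.
$$
Take the $L^{2m}$ norm in $k$. By Proposition \ref{key} A),
$$
[h]_{2m}\le C\varepsilon(\tau)\,[h]_{2m},
$$
where $C$ does not depend on $\tau$. Choosing $\tau$ so large that
$C\varepsilon(\tau)<1$, we conclude that $h=0$, that is, $q_1=q_2$.
$\square$

\end{document}
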